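\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}

\title{Least energy solutions of critical Schr\"odinger systems with competing groups: a direct proof in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^N$, $N\ge5$, be smooth and bounded, and let $p=N/(N-2)$. We study the Br\'ezis--Nirenberg type system
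\[
-\Delta u_i+\lambda_iu_i=|u_i|^{p-2}u_i\sum_{j=1}^d\beta_{ij}|u_j|^p,\qquad u_i\in H^1_0(\Omega),\quad i=1,\dots,d,
\]
whose components are divided into mutually competing groups. Tavares, You and Zou proved that the associated Nehari level is attained by a nonnegative solution in which no group vanishes. We give a short proof of this theorem, and drop its copositivity hypothesis. The proof is a single minimization, in which the constraints are inequalities and each vanishing group is charged the energy of a bubble. It needs no induction on subsystems, no Palais--Smale sequences and no regularity theory.

For cooperative groups, a monotonicity argument then shows that all components are nontrivial when the competition is weak or strong, with no bound on the ratios of the coefficients. We also show that, for strong competition, this conclusion cannot be improved to pointwise positivity.
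\end{abstract}

\maketitle

\section{\bf Introduction}

This paper concerns the system of $d\ge2$ equations
\begin{equation}\label{system}
-\Delta u_i+\lambda_iu_i=|u_i|^{p-2}u_i\sum_{j=1}^d\beta_{ij}|u_j|^p\ \text{ in }\Omega,\qquad u_i\in H^1_0(\Omega),\qquad i=1,\dots,d,
\end{equation}
at the critical exponent $2p=2^*=2N/(N-2)$. It describes standing waves of coupled Gross--Pitaevskii equations. Two components cooperate if $\beta_{ij}>0$ and compete if $\beta_{ij}<0$. For a symmetric matrix $(\beta_{ij})$, solutions are the critical points in $\bH:=H^1_0(\Omega;\R^d)$ of the $C^1$ functional
\[
J(\bu):=\frac12\sum_{i=1}^d\|u_i\|_i^2-\frac1{2p}\sum_{i,j=1}^d\beta_{ij}\int_\Omega|u_i|^p|u_j|^p,\qquad \|u\|_i^2:=\int_\Omega(|\nabla u|^2+\lambda_iu^2).
\]

\begin{defn}
A vector $\bu$ is \emph{fully nontrivial} if none of its components vanishes identically. As in \cite{CS}, it is \emph{positive} if it is fully nontrivial and nonnegative. It is \emph{strictly positive} if $u_i>0$ everywhere in $\Omega$ for all $i$. A \emph{least energy positive solution} minimizes $J$ among positive solutions, and a \emph{ground state} minimizes $J$ among nonzero solutions.
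\end{defn}

We recall the results closest to ours. The single equation was solved by Br\'ezis and Nirenberg \cite{BN}, and the case $d=2$ by Chen and Zou \cite{CZ1,CZ2}. For general $d$, Clapp and Szulkin \cite{CS} treated pure competition and Yin and Zou \cite{YZ} pure cooperation. For mixed couplings, Soave \cite{So} and Soave and Tavares \cite{ST} arranged the components in groups and imposed one constraint on each group; see \cite{CP,CSo} for later work in this framework with $p<2$. The critical problem with groups was studied by Tavares and You \cite{TY} for $N=4$, and by Tavares, You and Zou \cite{TYZ} for $N\ge5$. Our purpose is to simplify the existence theory of \cite{TYZ}.

We keep the labels of the hypotheses in \cite{TYZ}. With $\lambda_1(\Omega)$ the first Dirichlet eigenvalue, we suppose throughout that
\begin{gather}
\Omega\subset\R^N\text{ is a smooth bounded domain},\quad N\ge5,\quad 2p=2^*,\quad -\lambda_1(\Omega)<\lambda_i<0\ \ \forall i,\tag{H1}\\
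\beta_{ii}>0,\qquad\beta_{ij}=\beta_{ji}\qquad\forall i,j.\tag{H2}
\end{gather}
In particular $1<p<2$. Fix a partition of $\{1,\dots,d\}$ into $m\ge1$ nonempty groups $I_1,\dots,I_m$, and write $\bu_h:=(u_i)_{i\in I_h}$. Let $\cK_1$ be the set of pairs $(i,j)$, $i\ne j$, lying in the same group, and $\cK_2$ the set of pairs lying in different groups. The remaining two hypotheses of \cite{TYZ} are
\begin{gather}
\sum_{i,j\in I_h}\beta_{ij}\int_\Omega|u_i|^p|u_j|^p>0\quad\text{whenever }\bu_h\ne\mathbf0,\qquad h=1,\dots,m,\tag{H3}\\
\beta_{ij}\le0\qquad\forall(i,j)\in\cK_2.\tag{H4}
\end{gather}
We shall not need (H3).

\subsection{Main results}

The Nehari set and the level attached to the partition are
\[
\cN:=\Big\{\bu\in\bH:\ \bu_h\ne\mathbf0\ \text{ and }\sum_{i\in I_h}\partial_iJ(\bu)u_i=0\ \text{ for all }h\Big\},\qquad c:=\inf_{\cN}J.
\]
Our main result is a new proof of \cite[Theorem 1.1]{TYZ}, in the following stronger form.

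\begin{thm}\label{main}
Assume \textup{(H1)}, \textup{(H2)} and \textup{(H4)}. Then $J$ has a nonnegative minimizer on $\cN$. Every minimizer solves \eqref{system} and has at least $m$ nontrivial components.
\end{thm}

\begin{remark}
The proofs in \cite{CS,TY,TYZ} proceed by induction on subsystems. One constructs a Palais--Smale sequence, whose weak limit solves a subsystem. One then adds bubbles to a regular least energy solution of that subsystem, and controls the projection of the result onto $\cN$. Two devices replace these steps here.
\begin{itemize}
\item We relax the constraints to inequalities and charge each vanishing group the energy of a bubble. The resulting problem contains all subsystems at once. Since concentrating groups can simply be deleted, an arbitrary minimizing sequence yields a minimizer.
\item We choose the centre of the test bubble by averaging. It can then be added to any admissible vector, whether or not that vector is bounded or solves an equation.
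\end{itemize}
The comparison with the energy of a subsystem plus a bubble comes from \cite{CZ1,CZ2,CS,TY,TYZ}; see also \cite{FGS} for a system with $K$-wise interaction. Direct minimization through the Br\'ezis--Lieb lemma is Lieb's argument in \cite[Lemma 1.2]{BN}. Inequality constraints appear in the segregated limit problems of \cite{So,TYZ}. The elimination of the Lagrange multipliers is the diagonal dominance argument of \cite{So,TYZ}.
\end{remark}

The same setting gives least energy positive solutions in the four regimes of \cite[Theorem 1.3]{TYZ}.

\begin{thm}\label{leps}
Assume \textup{(H1)} and \textup{(H2)}. Each of the following conditions implies that \eqref{system} has a least energy positive solution:
\begin{enumerate}
\item $\beta_{ij}>0$ for all $i\ne j$;
\item $\beta_{ij}\le0$ for all $i\ne j$;
\item $\beta_{ij}\ge0$ on $\cK_1$ and $-\epsilon\le\beta_{ij}\le0$ on $\cK_2$;
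\item $\beta_{ij}\ge0$ on $\cK_1$ and $\beta_{ij}\le-b$ on $\cK_2$.
\end{enumerate}
Here $\epsilon,b>0$ depend only on $\Omega$, the $\lambda_i$, the $\beta_{ii}$ and the coefficients in $\cK_1$. In case \textup{(1)} the solution is a ground state. In cases \textup{(1)} and \textup{(3)} it is strictly positive.
\end{thm}

In \cite{TYZ}, cases (3) and (4) rest on an asymptotic analysis of the solutions, including their phase separation, and (4) requires the ratios of the coefficients in $\cK_2$ to be bounded. We obtain (1), (3) and (4) from one comparison of levels, and the ratios play no role. That a small new component lowers the energy when $p<2$ is an idea of \cite{Ma,OT}, also used in \cite{CP,TYZ}. Our use of the convergence of a monotone level is in the spirit of Struwe's monotonicity trick \cite{St}.

Theorem \ref{leps} departs from the wording of \cite[Theorem 1.3]{TYZ} in two other ways. First, ``positive'' is defined there as strictly positive, while the proofs give nonnegative fully nontrivial solutions. The strong maximum principle does not bridge this difference when $p<2$: competing components can vanish on open sets, as shown in \cite{GZ} and, for uniformly bounded families, in \cite{TVY}. In fact (2) and (4) are false for strictly positive solutions, whatever their energy.

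\begin{prop}\label{dead}
Assume \textup{(H1)} and \textup{(H2)}, let $m\ge2$, and fix the coefficients inside the groups. If $\beta_{ij}=-b$ on $\cK_2$ and $b$ is large, then \eqref{system} has no strictly positive solution.
\end{prop}

\begin{remark}\label{H3}
Second, (3) and (4) are stated in \cite{TYZ} under (H3), in place of $\beta_{ij}\ge0$ on $\cK_1$. The argument given there aims to show that the minimizers of Theorem \ref{main} are fully nontrivial. It uses the positivity of a sum $\overline A_m$, which holds if $\beta_{ij}>0$ on $\cK_1$ but does not follow from (H3). Under (H3) alone it can happen that no minimizer is fully nontrivial (Remark \ref{example}). Our method covers groups that are either cooperative or competitive (Remark \ref{frozen}). We do not prove (3) and (4) for a group containing couplings of both signs, and we know of no proof in that case. This reservation does not concern Theorem \ref{main}.
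\end{remark}

\subsection{Structure of the paper}
Section \ref{sec2} contains the whole proof of Theorem \ref{main}. The existence part of Theorem \ref{leps} is proved in Section \ref{sec3}. Section \ref{sec4} deals with strict positivity, and is the only place where elliptic regularity is used.

\subsection{Further notation}
\begin{itemize}
\item $|\cdot|_r$ is the $L^r$ norm, and $S$ is the best constant in $S|u|_{2p}^2\le|\nabla u|_2^2$.
\item For $\bu\in\bH$ we set
\[
Q_h(\bu):=\sum_{i\in I_h}\|u_i\|_i^2,\qquad M_{hk}(\bu):=\sum_{i\in I_h,\,j\in I_k}\beta_{ij}\int_\Omega|u_i|^p|u_j|^p,\qquad P_h(\bu):=\sum_{k=1}^mM_{hk}(\bu).
\]
The constraints defining $\cN$ read $Q_h=P_h$, and $J=\frac1N\sum_hQ_h$ on $\cN$. By (H4), $M_{hk}\le0$ for $h\ne k$.
\item We put
\[
f_h:=\max_{X\in\R^{I_h},\,|X|=1}\ \sum_{i,j\in I_h}\beta_{ij}|X_i|^p|X_j|^p,\qquad L_h:=(S^p/f_h)^{\frac1{p-1}},\qquad L:=\sum_{h=1}^mL_h.
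\]
Note that $f_h>0$ by (H2).
\end{itemize}

\section{\bf A relaxed problem, estimates and proof of Theorem \ref{main}}\label{sec2}

In this section we assume (H1), (H2) and (H4).

\subsection{The relaxed problem}
Define
\[
\cA:=\{\bu\in\bH:\ Q_h(\bu)\le P_h(\bu)\ \text{ for all }h\},\qquad
E(\bu):=\sum_{h:\,\bu_h\ne\mathbf0}Q_h(\bu)+\sum_{h:\,\bu_h=\mathbf0}L_h,\qquad e:=\inf_{\cA}E.
\]
Groups are allowed to vanish in $\cA$. In particular $\mathbf0\in\cA$, so $e\le L$.

\begin{lemma}\label{basic}
There is $q>0$, independent of the coefficients in $\cK_2$, such that the following hold.
\begin{enumerate}
\item[(a)] $P_h(\bu)\le M_{hh}(\bu)\le L_h^{1-p}|\nabla\bu_h|_2^{2p}$ for every $\bu\in\bH$.
\item[(b)] If $\bu\in\cA$ and $\bu_h\ne\mathbf0$, then $Q_h(\bu)\ge q$.
\item[(c)] Multiplying $\bu_h$ by a number in $[0,1]$ does not decrease $P_k(\bu)$ for $k\ne h$.
\item[(d)] Let $0\le\eta\le q/2$, and suppose that $q\le Q_k(\bv)\le P_k(\bv)+\eta$ whenever $\bv_k\neq\mathbf0$. Then $e\le(1+C\eta)E(\bv)$, with $C=C(p,q)$.
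\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
By homogeneity and the inequalities of Minkowski and Sobolev,
\[
M_{hh}(\bu)\le f_h\int_\Omega|\bu_h|^{2p}\le f_h\Big(\sum_{i\in I_h}|u_i|_{2p}^2\Big)^p\le f_hS^{-p}|\nabla\bu_h|_2^{2p}.
\]
Together with $M_{hk}\le0$ for $h\ne k$, this gives (a). Item (b) follows from (a), since $Q_h(\bu)\ge\theta|\nabla\bu_h|_2^2$ with $\theta:=1+\min_i\lambda_i/\lambda_1(\Omega)>0$. Item (c) holds because $M_{kh}\le0$. In (d) we have $P_k(\bv)\ge(1-\eta/q)Q_k(\bv)$ for all $k$. Hence $t\bv\in\cA$ for $t^{2p-2}=(1-\eta/q)^{-1}$, and $E(t\bv)\le t^2E(\bv)$.
\end{proof}

\subsection{The energy estimate}
Fix a ball $B_{2\rho}(x_0)\subset\Omega$ and a nonnegative $\xi\in C_c^\infty(B_\rho(0))$ equal to $1$ near $0$. Let $w_\sigma$ be the positive multiple of $\xi(x)(\sigma^2+|x|^2)^{-(N-2)/2}$ with $|w_\sigma|_{2p}=1$. The classical estimates in the proof of \cite[Lemma 1.1]{BN} state that, for $N\ge5$ and $\sigma\to0^+$,
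\begin{equation}\label{BN}
|\nabla w_\sigma|_2^2=S+O(\sigma^{N-2}),\qquad |w_\sigma|_2^2=K_0\sigma^2+O(\sigma^{N-2}),\qquad K_0>0.
\end{equation}
Moreover $w_\sigma^p\le C\sigma^{N/2}(\sigma^2+|x|^2)^{-N/2}$, so
\begin{equation}\label{Lp}
|w_\sigma|_p^p=O(\sigma^{N/2}|\log\sigma|)=o(\sigma^2).
\end{equation}

\begin{lemma}\label{bubble}
If $\bu\in\cA$ and $\bu_h=\mathbf0$ for some $h$, then $E(\bu)>e$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $F:=\sum_j|u_j|^p\in L^1(\Omega)$. By Fubini's theorem,
\[
\int_{B_\rho(x_0)}\int_\Omega F(x)\,w_\sigma(x-y)^p\,dx\,dy\le|F|_1|w_\sigma|_p^p.
\]
In view of \eqref{Lp}, there are points $y_\sigma\in B_\rho(x_0)$ such that $w:=w_\sigma(\cdot-y_\sigma)\in H^1_0(\Omega)$ satisfies
\begin{equation}\label{average}
\int_\Omega Fw^p=o(\sigma^2).
\end{equation}
Let $X$ be a unit vector attaining $f_h$. By \eqref{BN} and $\lambda_i<0$,
\[
S_\sigma:=\sum_{i\in I_h}\|X_iw\|_i^2=S-K_1\sigma^2+o(\sigma^2),\qquad K_1>0.
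\]
Let $\bz$ have $\bz_h:=(S_\sigma/f_h)^{1/(2p-2)}Xw$ and all other groups zero. Then
\[
Q_h(\bz)=M_{hh}(\bz)=L_h(S_\sigma/S)^{\frac p{p-1}}=L_h-K_2\sigma^2+o(\sigma^2),\qquad K_2>0.
\]
In particular $\bz\in\cA$. Put $\bv:=\bu+\bz$. By \eqref{average}, $M_{hk}(\bv)=o(\sigma^2)$ for $k\ne h$. Therefore $Q_k(\bv)\le P_k(\bv)+o(\sigma^2)$ for every $k$, and Lemma \ref{basic}(b),(d) give
\[
e\le(1+o(\sigma^2))E(\bv)=E(\bu)-K_2\sigma^2+o(\sigma^2).
\]
The right-hand side is less than $E(\bu)$ for small $\sigma$.
\end{proof}

\subsection{Compactness and proof of Theorem \ref{main}}
We use the Br\'ezis--Lieb lemma \cite[Theorem 2]{BL} in the following form: if $\bu^n$ is bounded in $L^{2p}$ and $\bu^n\to\bu$ a.e., then
\begin{equation}\label{BL}
P_h(\bu^n)=P_h(\bu)+P_h(\bu^n-\bu)+o(1).
\end{equation}
It applies to each term, because $g(x_1,x_2)=|x_1|^p|x_2|^p$ satisfies $|g(x+y)-g(x)|\le\eta|x|^{2p}+C_\eta|y|^{2p}$ on $\R^2$ for every $\eta>0$.

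\begin{prop}\label{compact}
Every minimizing sequence for $E$ on $\cA$ has a subsequence converging strongly in $\bH$ to a minimizer.
\end{prop}

\begin{proof}[\bf Proof]
A minimizing sequence $(\bu^n)$ is bounded in $\bH$. Along a subsequence, $\bu^n\to\bu$ weakly in $\bH$, strongly in $L^2$ and a.e., and the limits $\delta_h:=\lim|\nabla(\bu_h^n-\bu_h)|_2^2$ exist. We may also suppose that each group vanishes either for all $n$ or for none. Then $Q_h(\bu^n)\to Q_h(\bu)+\delta_h$. By \eqref{BL} and Lemma \ref{basic}(a), the constraints pass to the limit as
\begin{equation}\label{limit}
Q_h(\bu)+\delta_h\le P_h(\bu)+(\delta_h/L_h)^{p-1}\delta_h.
\end{equation}
Let $G$ be the set of $h$ such that $\bu^n_h\ne\mathbf0$ and $\delta_h<L_h$. For $h\in G$, \eqref{limit} gives $Q_h(\bu)\le P_h(\bu)$. Also $\bu_h\ne\mathbf0$: otherwise \eqref{limit} would force $\delta_h=0$, so that $Q_h(\bu^n)\to0$, contrary to Lemma \ref{basic}(b).

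Let $\overline\bu$ be obtained from $\bu$ by setting the groups outside $G$ equal to zero. By Lemma \ref{basic}(c), $\overline\bu\in\cA$. Each $h\notin G$ contributes at least $L_h$ to $\lim E(\bu^n)$, since either $\bu_h^n=\mathbf0$ or $\delta_h\ge L_h$. Hence
\[
e=\lim_{n\to\infty}E(\bu^n)\ge E(\overline\bu)+\sum_{h\in G}\delta_h.
\]
Thus $\overline\bu$ is a minimizer and $\delta_h=0$ for $h\in G$. By Lemma \ref{bubble}, $G=\{1,\dots,m\}$. So $\overline\bu=\bu$, and the convergence is strong.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $\bu$ minimize $E$ on $\cA$. No group of $\bu$ vanishes, by Lemma \ref{bubble}. If $Q_h(\bu)<P_h(\bu)$ for some $h$, multiplying $\bu_h$ by a number slightly less than $1$ would lower $E$, and by Lemma \ref{basic}(c) would keep us in $\cA$. So $\bu\in\cN$. Since $\cN\subset\cA$ and $E=NJ$ on $\cN$, we conclude that $e=Nc$, and that the two problems have the same minimizers. Replacing each $u_i$ by $|u_i|$ gives a nonnegative one.

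Now let $\bu$ be any minimizer, and set $\Psi_h:=Q_h-P_h$. Near $\bu$, the set $\cN$ is the common zero set of these $C^1$ functions. By the multiplier rule, there are $\mu_0,\dots,\mu_m$, not all zero, with $\mu_0J'(\bu)=\sum_{h=1}^m\mu_h\Psi_h'(\bu)$. Test this identity with the vector whose $k$-th group is $\bu_k$ and whose other groups are zero. Using $Q_k(\bu)=P_k(\bu)$, we get
\[
0=(2-2p)Q_k(\bu)\,\mu_k+p\sum_{h\ne k}M_{hk}(\bu)(\mu_k-\mu_h).
\]
Choose $k\ge1$ with $|\mu_k|$ largest, and multiply by $\mu_k$. Every term on the right becomes nonpositive, so $\mu_k=0$. Hence $\mu_1=\dots=\mu_m=0$, $\mu_0\ne0$ and $J'(\bu)=0$. Finally, each of the $m$ groups contains a nontrivial component.
\end{proof}

\section{\bf Existence of least energy positive solutions: proof of Theorem \ref{leps}}\label{sec3}

Following \cite{CSo}, we call a group $I_h$ \emph{connected} if the graph on $I_h$ whose edges are the pairs with $\beta_{ij}>0$ is connected. By a \emph{block} we mean a set $I_h\times I_k$ with $h\ne k$.

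\begin{prop}\label{full}
Fix the coefficients inside the groups. Suppose that they are nonnegative and that every group is connected. Then there are $\epsilon,b>0$ with the following property. If, in each block, either all coefficients lie in $[-\epsilon,0]$ or all lie in $(-\infty,-b]$, then every minimizer of $J$ on $\cN$ is fully nontrivial.
\end{prop}

\begin{proof}[\bf Proof]
Suppose not. Then there are a symmetric union of blocks $\cK\subset\cK_2$ and, for $n\to\infty$ along a subsequence, matrices $\beta^n$ with
\[
\beta_{ij}^n\le-n\ \text{ on }\cK,\qquad-1/n\le\beta_{ij}^n\le0\ \text{ on }\cK_2\setminus\cK,
\]
and corresponding minimizers $\bu^n\ge0$ with a zero component.

For $\tau\ge0$, let $\cA_\tau$ and $e(\tau)$ be the set $\cA$ and the level $e$ for the coefficients $-\tau$ on $\cK$ and $0$ on $\cK_2\setminus\cK$. Explicitly,
\[
\cA_\tau=\{Q_k+\tau R_k\le M_{kk}\ \text{ for all }k\},\qquad R_k(\bu):=\sum_{(l,r)\in\cK,\ l\in I_k}\int_\Omega|u_l|^p|u_r|^p.
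\]
These sets shrink as $\tau$ grows, while $E$ does not depend on $\tau$. So $e(\tau)$ is nondecreasing, and has a limit $e_\infty\le L$. Note that $\bu^n\in\cA_n$.

\smallbreak
\emph{Step 1: $E(\bu^n)\le e_\infty+o(1)$.} Let $\bw^n$ attain $e(\tau_n)$, where $\tau_n:=\max_{i,j}|\beta_{ij}^n|$. This sequence is bounded in $\bH$. Hence, for the matrix $\beta^n$, we have $Q_k(\bw^n)\le P_k(\bw^n)+O(1/n)$, and Lemma \ref{basic}(b),(d) prove the claim.

\smallbreak
\emph{Step 2: replacing a small component.} We may assume that $|u_i^n|_{2p}\to a_i$ for every $i$. Some group $I_h$ contains an index with $a_i=0$. It also contains an index with $a_j>0$, because $M_{hh}(\bu^n)\ge q$. By connectedness, we can choose $i,j\in I_h$ with $a_i=0$ and $\alpha:=\beta_{ij}a_j^{2p}>0$.

For $s\in(0,1)$, let $\bz^n$ be obtained from $\bu^n$ by replacing $u_i^n$ with $s^{1/p}u_j^n$. Write $Q:=Q_h(\bu^n)\in[q,L]$. For fixed $s$ and large $n$,
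\begin{equation}\label{three}
Q_h(\bz^n)\le Q+Cs^{2/p},\qquad M_{hh}(\bz^n)\ge M_{hh}(\bu^n)+\alpha s,\qquad R_k(\bz^n)\le(1+s)R_k(\bu^n)\quad\forall k,
\end{equation}
with $C$ independent of $s$ and $n$. For the second inequality, the terms removed tend to $0$, while the terms added are nonnegative and include $2s\beta_{ij}|u_j^n|_{2p}^{2p}\to2\alpha s$. The third holds because $(i,r)\in\cK$ if and only if $(j,r)\in\cK$.

\smallbreak
\emph{Step 3: halving the competition.} Define $t>0$ by $t^{2p-2}=(Q+Cs^{2/p})/(Q+\alpha s)$. Since $2/p>1$ and $Q\in[q,L]$, we can fix $s$ so small, independently of $n$, that
\begin{equation}\label{choice}
\frac{1+s}2\le t^p\le1,\qquad\frac{(Q+Cs^{2/p})^2}{Q+\alpha s}\le Q-\frac{\alpha s}2.
\end{equation}
Let $\bv^n$ be $\bz^n$ with its $h$-th group multiplied by $t$. We check that $\bv^n\in\cA_{n/2}$. For $k\ne h$, the quantities $Q_k$ and $M_{kk}$ are the same as for $\bu^n$, and $\frac n2R_k(\bv^n)\le nR_k(\bu^n)$. For $k=h$, \eqref{three} and \eqref{choice} give
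\begin{align*}
M_{hh}(\bv^n)-\tfrac n2R_h(\bv^n)&\ge t^{2p}\big(M_{hh}(\bu^n)+\alpha s-nR_h(\bu^n)\big)\\
&\ge t^{2p}(Q+\alpha s)=t^2(Q+Cs^{2/p})\ge Q_h(\bv^n).
\end{align*}
Moreover $t^2\le t^{2p-2}$, so \eqref{choice} yields $Q_h(\bv^n)\le Q-\alpha s/2$. No group of $\bv^n$ vanishes, and therefore, by Step 1,
\[
e(n/2)\le E(\bv^n)\le E(\bu^n)-\frac{\alpha s}2\le e_\infty-\frac{\alpha s}2+o(1).
\]
This contradicts $e(n/2)\to e_\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{leps} (existence)]
Whatever the partition, every positive solution lies in $\cN$. So it suffices to find a partition for which the nonnegative minimizer of Theorem \ref{main} is fully nontrivial.

In case (2), take $m=d$. In case (1), take $m=1$ and apply Proposition \ref{full}; there are no blocks. Here every nonzero solution lies in $\cN$, so the minimizer is a ground state. In cases (3) and (4), split each group into its connected components. The coefficients between different components of one group are zero, so Proposition \ref{full} applies to the finer partition.
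\end{proof}

\begin{remark}\label{frozen}
In Proposition \ref{full}, the coefficient between two one-element groups may be fixed at any nonpositive value, on which $\epsilon$ and $b$ then depend. Indeed, keep these coefficients in the definition of $\cA_\tau$. The group modified in Steps 2 and 3 has at least two elements, so the additional terms are unaffected. Splitting competitive groups into singletons, we obtain existence in cases (3) and (4) whenever, within each group, the $\beta_{ij}$ with $i\ne j$ are all nonnegative or all nonpositive.
\end{remark}

\begin{remark}\label{example}
Let $I_1=\{1,2\}$ and $-\sqrt{\beta_{11}\beta_{22}}<\beta_{12}\le0$, so that (H3) holds for this group. Suppose that a minimizer $\bu$ is fully nontrivial. Testing the first equation with $u_1$ shows that $(u_1,0,u_3,\dots,u_d)\in\cA$, and this vector has smaller $E$. So for this partition no minimizer is fully nontrivial, for any choice of nonpositive coefficients in $\cK_2$.
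\end{remark}

\section{\bf Strict positivity}\label{sec4}

We use the following form of the Br\'ezis--Kato estimate \cite{BK}, proved in \cite[Lemma 2.2]{TVY}. If $0\le W_n\in H^1_0(\Omega)$ satisfy $-\Delta W_n\le C(W_n+W_n^{2p-1})$ and converge in $L^{2p}$ to a function in $H^1_0(\Omega)$, then $\limsup|W_n|_\infty<\infty$. Applied to a constant sequence $\sum_iu_i$, it shows that nonnegative solutions of \eqref{system} are bounded. By linear elliptic estimates they belong to $C^2(\Omega)\cap C^1(\overline\Omega)$.

\begin{proof}[\bf Conclusion of the proof of Theorem \ref{leps}]
If all $\beta_{ij}\ge0$, each component of a positive solution is superharmonic. It is then strictly positive, with negative outer normal derivative on $\partial\Omega$. This settles case (1).

In case (3) we may assume that the groups are connected. Let $\bu^n$ be nonnegative minimizers for coefficients $\beta_{ij}^n\to0^-$ on $\cK_2$. Step 1 of the proof of Proposition \ref{full}, with $\cK=\emptyset$, shows that $(\bu^n)$ is a minimizing sequence for the problem with $\beta_{ij}=0$ on $\cK_2$. By Proposition \ref{compact}, a subsequence converges in $\bH$ to a minimizer $\bu$ of that problem. By Proposition \ref{full}, $\bu$ is positive, so the previous paragraph applies to it. The estimate above, with $W_n=\sum_iu_i^n$, bounds $\bu^n$ in $L^\infty$, and hence in $W^{2,r}$ for every finite $r$. So the convergence holds in $C^1(\overline\Omega)$, and $\bu^n$ is strictly positive for large $n$ in the subsequence. As the sequence was arbitrary, all nonnegative minimizers are strictly positive once $\epsilon$ is small enough.
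\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{dead}]
We combine a rescaling with a barrier argument like that of \cite[Section 3]{TVY}. Let $\bu^n$ be strictly positive solutions with $b=b_n\to\infty$, and let $U_n:=\max_i|u_i^n|_\infty$. We may assume that $U_n=u_1^n(x_n)$ and $1\in I_1$. Testing the equations gives $\sum_i\|u_i^n\|_i^2\le CU_n^{2p-2}\sum_i|u_i^n|_2^2$, so $U_n$ is bounded away from $0$. Hence $r_n:=(b_nU_n^{2p-2})^{-1/2}\to0$. On $\Omega_n:=(\Omega-x_n)/r_n$, the functions $v_i^n(x):=u_i^n(x_n+r_nx)/U_n$ take values in $(0,1]$ and satisfy
\begin{equation}\label{scaled}
\Delta v_i^n=(v_i^n)^{p-1}\Big(\sum_{j\notin I_h}(v_j^n)^p+o(1)\Big),\qquad i\in I_h,
\end{equation}
with $o(1)$ uniform in $x$. Here we used $v_i^n\le(v_i^n)^{p-1}$.

Extended by zero, $v_1^n$ satisfies $\Delta v_1^n\ge-o(1)$ in $\R^N$ and $v_1^n\le1=v_1^n(0)$. The mean value inequality gives $v_1^n\to1$ in $L^1_{\rm loc}(\R^N)$. Since $\Omega$ satisfies a uniform exterior ball condition, this forces $\operatorname{dist}(0,\partial\Omega_n)\to\infty$. The Laplacians in \eqref{scaled} are bounded, so along a subsequence every $v_i^n$ converges locally uniformly in $\R^N$. Passing to the limit in the equation for $v_1^n$, we find that $v_j^n\to0$ for all $j\notin I_1$.

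Fix such a $j$. Let $a:=2/(2-p)$ and $\zeta(x):=\delta|x|^a$, with $\delta>0$ so small that $\Delta\zeta\le\frac12\zeta^{p-1}$. This is possible because $a-2=a(p-1)$ and $p-1<1$. For large $n$ we have $v_j^n\le\delta$ and $\Delta v_j^n\ge\frac12(v_j^n)^{p-1}$ on $\overline{B_1(0)}$. Thus $v_j^n-\zeta$ is nonpositive on $\partial B_1(0)$ and subharmonic where it is positive. It follows that $v_j^n\le\zeta$ in $B_1(0)$. In particular $v_j^n(0)=0$, a contradiction.
\end{proof}

\end{document}
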